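\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,algorithm,algpseudocode,fullpage,hyperref}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{DBSCAN and Beyond: Exact Rates for Cluster Tree Estimation\\ Without Geometric Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately the cluster tree of an $\alpha$-H\"older density on $\R^d$ can be estimated, and by which algorithms. Wang, Lu and Rinaldo showed that a version of DBSCAN separates clusters at resolution $\psi_n=(\log n/n)^{\alpha/(2\alpha+d)}$, provided, when $\alpha>1$, that the density satisfies geometric conditions at its split levels. We remove these conditions. A single estimator, with no tuning parameters and computable in $O(n\log^2 n)$ operations for fixed $d$, attains $\psi_n$ for every $\alpha>0$. We prove that $\psi_n$, logarithm included, is the minimax rate. DBSCAN itself can attain $\psi_n$ if and only if $\alpha(d-2)\le 2d$. Beyond this threshold the best rate for any method of single-linkage type is $(\log n/n)^{2/(d+2)}$. Finally, for $\alpha>2$ and $d\ge2$ we find the exact minimax constant, which is twice the constant for density estimation in sup-norm.
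\end{abstract}

\section{Introduction}

Density-based clustering gives the informal task of grouping data a precise target. The clusters of a density $p$ on $\R^d$ are the connected components of its upper level sets, and as the level varies they form a hierarchy, the cluster tree \citep{hartigan}. The usual estimators of this tree, DBSCAN \citep{ester} among them, rank the sample points by an estimate of the density and link points that are close. These methods are cheap. It is natural to ask whether they are also statistically optimal and, if not, whether optimality has a computational price.

\citet{wlr} studied these questions for $\alpha$-H\"older densities. They call two connected sets $\delta$-separated when a valley of depth $\delta$ lies between them, and look for the smallest $\delta$ at which all such pairs can be told apart. Put
\[
u_n=\frac{\log n}{n},\qquad \psi_n=u_n^{\alpha/(2\alpha+d)},\qquad \varphi_n=u_n^{2/(d+2)}.
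\]
Their main theorem states that a modified DBSCAN succeeds with $\delta$ of order $\psi_n$. For $\alpha>1$ it assumes a compact connected support, finitely many split levels, and a cone and covering condition {\bf C}. It also assumes a condition {\bf S}$(\alpha)$, under which clusters at height $t$ above a split level are at least $ct^{1/\alpha}$ apart. For $\alpha>2$ this last condition fails whenever two clusters meet at a nondegenerate saddle, since their distance is then of order $t^{1/2}$.

Without these conditions, \citet{wlr} obtain the rate $\psi_n$ only from the exact level sets of a kernel estimator, which they regard as computationally infeasible. They suggest that algorithms of single-linkage type cannot in general benefit from smoothness beyond $\alpha=1$. Their lower bound is of order $n^{-\alpha/(2\alpha+d)}$, without the logarithm.

In this paper we assume only that $p$ is H\"older, and prove the following.
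\begin{itemize}
\item DBSCAN, with a suitable linking radius, attains the rate $\max(\psi_n,\varphi_n)$, and no method of single-linkage type does better (Theorems \ref{thm:dbscan}, \ref{thm:barrier} and \ref{thm:lower}). Thus DBSCAN is optimal exactly when $\alpha(d-2)\le2d$. This range includes every $\alpha$ when $d\le2$, and every $d$ when $\alpha\le 2$. The suspected barrier exists, but it lies at $\alpha=2d/(d-2)$ rather than at $\alpha=1$.
\item One estimator attains $\psi_n$ for all $\alpha>0$ simultaneously, in $O(n\log^2n)$ operations (Theorem \ref{thm:main}). This is our main result. In fixed dimension there is therefore no trade-off between the statistical rate and the running time.
\item No estimator improves on $\psi_n$, even by a logarithmic factor (Theorem \ref{thm:lower}). For $\alpha>2$ and $d\ge2$ we identify the exact constant and attain it in near-linear time (Theorem \ref{thm:sharp}).
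\end{itemize}

\subsection*{Related work}

The closest work is \citet{wlr}, whose criterion we adopt. It builds on \citet{chaudhuri}, who gave rates for robust single linkage and for nearest neighbor graphs (see also \citealp{kpotufe}). Our proof of connectivity for DBSCAN refines their chaining argument. The two-sided guarantee that we use is a quantitative form of the minimality and separation properties of \citet{eldridge}. Other analyses of DBSCAN and its relatives, some of them adaptive, are due to \citet{sriperumbudur}, \citet{steinwart}, \citet{jiang} and \citet{sst}. Their rates rest on geometric assumptions about the level sets. The idea of following the density along the segments between sample points appears in \citet{stuetzle}.

Our near-linear algorithm combines known tools: piecewise polynomial density estimators with a resolution chosen by the method of \citet{lepski}, as in \citet{gine}; the union-find sweep for merge trees \citep{carr}; cell-by-cell computation of level set topology \citep{pascucci}; and algorithms for semi-algebraic sets \citep{bpr}.

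Exact constants in sup-norm go back to \citet{korostelev}, and their link with optimal recovery to \citet{donoho}; see \citet{kn} for univariate densities and \citet{bertin} for multivariate white noise. Our lower bounds reduce clustering to exact recovery of a sign vector, a problem studied in the Gaussian model by \citet{butucea}. For persistence diagrams, \citet{bubenik} derived upper bounds from sharp sup-norm estimation, and \citet{henneuse} proved lower bounds that include the logarithm. Those lower bounds do not transfer, because $\delta$-accuracy does not require any height to be estimated.

\subsubsection*{Organization of the paper}
Section \ref{sec:trees} defines cluster tree estimators, and Section \ref{sec:dbscan} describes DBSCAN and the wider single-linkage class. The results are in Section \ref{sec:holder}. Section \ref{sec:discussion} discusses their scope. All proofs are in the appendices.

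\subsubsection*{Notation}
The sample $\X=\{X_1,\dots,X_n\}$ is i.i.d.\ from a distribution $P$ with density $p$, and $\nu(W)=|W\cap\X|$. We write $B(x,r)$ for the closed Euclidean ball, $e_1$ for the first coordinate vector, and $\D_h$ for the closed cubes of the grid $h\mathbb Z^d$. Sup-norms of piecewise polynomials ignore the boundaries of these cubes. Constants $c,C$ may change from line to line and never depend on $n$. Running times count arithmetic operations, comparisons and roundings of real numbers at unit cost, with $d$ fixed.

\section{Cluster Trees Estimation}\label{sec:trees}

The clusters of a continuous density $p$ at level $\lambda$ are the connected components of $\{p\ge\lambda\}$. An estimator is asked to reproduce this hierarchy on the sample.

\begin{definition}
A cluster tree estimator assigns to each $\lambda\ge0$ a family of disjoint subsets of $\X$, called its clusters of level $\lambda$. Each cluster must be either contained in or disjoint from any cluster of lower level.
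\end{definition}

In particular, the clusters that contain a given point are nested. We say that the tree \emph{resolves} a pair of sets $A,A'\subset\R^d$ if $A\cap\X$ and $A'\cap\X$ are contained in two disjoint clusters, or if one of them is empty.

\section{The DBSCAN Algorithm}\label{sec:dbscan}

Algorithm \ref{alg:dbscan} is the hierarchical form of DBSCAN. If the scores come from a kernel estimator with bandwidth $h$ and $r=2h$, it is the modified DBSCAN of \citet{wlr}. We allow $r$ to be chosen separately from $h$.

\begin{algorithm}[ht]
\caption{DBSCAN with a free linking radius}\label{alg:dbscan}
\begin{algorithmic}
\State {\bf INPUT:} the sample, scores $\widehat p(X_1),\dots,\widehat p(X_n)$, and a radius $r>0$.
\State 1. For $\lambda\ge0$, form the graph on $\{X_i:\widehat p(X_i)\ge\lambda\}$ that joins points at distance less than $r$.
\State {\bf OUTPUT:} the connected components of these graphs.
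\end{algorithmic}
\end{algorithm}

Our negative result concerns a much larger class. Two sample points are mutual nearest neighbors if each is the sample point closest to the other.

\begin{definition}
A tree is of \emph{single-linkage type} if no two mutual nearest neighbors lie in disjoint clusters that both have at least two points.
\end{definition}

\begin{lemma}\label{lem:type}
Let $V_\lambda\subset\X$ be sets that shrink as $\lambda$ grows. Suppose that the clusters of level $\lambda$ are the components of one of the following graphs on $V_\lambda$:
\begin{itemize}
\item[(a)] the graph joining points at distance less than (or at most) $r_\lambda$, where $r_\lambda$ is nonincreasing;
\item[(b)] the subgraph induced by a graph on $\X$ that joins all pairs of mutual nearest neighbors.
\end{itemize}
Then the tree is of single-linkage type.
\end{lemma}

Case (a) covers Algorithm \ref{alg:dbscan}, robust single linkage and the HDBSCAN hierarchy \citep{campello}. Case (b) covers ordinary and mutual $k$-nearest neighbor graphs. The sets $V_\lambda$ and the radii may depend on the data in any way, and even on $p$.

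\section{Clustering Consistency for H\"older Continuous Densities}\label{sec:holder}

\subsection{H\"older smooth densities}\label{sec:recap}

For $\alpha>0$ put $\ell_0=\lceil\alpha\rceil-1$ and $\theta=\alpha-\ell_0\in(0,1]$. For $f\in C^{\ell_0}(\R^d)$ define
\[
[f]_\alpha=\max_{|s|=\ell_0}\ \sup_{x\ne y}\frac{|D^sf(x)-D^sf(y)|}{\|x-y\|^\theta}.
\]
Let $\Sigma(L,\alpha)$ be the set of all densities with $[p]_\alpha\le L$. The support need not be compact or connected. The Taylor polynomial $T_xf$ of degree $\ell_0$ satisfies $|f(y)-T_xf(y)|\le C[f]_\alpha\|y-x\|^\alpha$. Integrating this over $B(x,1)$ and using the equivalence of norms on polynomials gives
\begin{equation}\label{eq:bounded}
\max_{|s|\le\ell_0}|D^sf(x)|\le C\big([f]_\alpha+\|f\|_{L^1(B(x,1))}\big).
\end{equation}
Hence, on $\Sigma(L,\alpha)$, both $\|p\|_\infty$ and the seminorms $[p]_\beta$ with $\beta\le\alpha$ are bounded in terms of $\alpha,L,d$.

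We estimate $p$ by piecewise polynomials. Let $\phi_s$, $s\in\{0,\dots,\ell\}^d$, be the tensor Legendre polynomials, orthonormal on $[0,1]^d$. Since $\|\phi_s\|_\infty^2=\prod_i(2s_i+1)$, we have $\sum_s\|\phi_s\|^2_\infty=\Lambda_\ell:=(\ell+1)^{2d}$. For $Q=z+h[0,1]^d\in\D_h$ put $\phi_{Q,s}(x)=\phi_s((x-z)/h)$ and
\[
\widehat p_{h,\ell}(x)=\frac1{nh^d}\sum_s\phi_{Q,s}(x)\sum_{X_i\in Q}\phi_{Q,s}(X_i),\qquad x\in Q.
\]
Note that $|\widehat p_{h,\ell}|\le\Lambda_\ell\,\nu(Q)/(nh^d)$ on $Q$.

The resolution and the degree are chosen from the data. Let $J$ be the largest integer with $2^{-Jd}\ge u_n$, and take $n$ large enough that $J\ge3$. For $j_0:=\lceil J/\log J\rceil\le j\le J$ set
\[
\ell_j=\lceil dJ/j\rceil,\qquad \widehat p_j=\widehat p_{2^{-j},\ell_j},\qquad
\sigma_j=7\Lambda_{\ell_j}\sqrt{\widehat Mu_n2^{jd}},
\]
where $\widehat M=16+2\max\{2^{Jd}\nu(Q)/n:Q\in\D_{2^{-J}}\}$. Let $\widehat\jmath$ be the least $j\in[j_0,J]$ such that
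\begin{equation}\label{eq:lepski}
\|\widehat p_{i+1}-\widehat p_i\|_\infty\le2(\sigma_i+\sigma_{i+1})\qquad\text{for all }j\le i<J.
\end{equation}
The next statement is of a standard kind. We prove it because we need it for all $\alpha$ at once and for unbounded supports.

\begin{proposition}\label{prop:density}
For all $\alpha,L>0$ there are $C,n_0$ such that the following holds for $n\ge n_0$ and $p\in\Sigma(L,\alpha)$. With probability at least $1-1/n$,
\[
\|\widehat p_{\widehat\jmath}-p\|_\infty+2^{\widehat\jmath d}/n\le C\psi_n .
\]
\end{proposition}

\subsection{The $\delta$-separation criterion}

\begin{definition}[\citealp{wlr}]
Let $A,A'$ be connected sets, let $\lambda=\inf_{A\cup A'}p$ be their level, and let $0<\delta<\lambda$. The sets are \emph{$\delta$-separated} if they lie in different components of $\{p>\lambda-\delta\}$. A tree is \emph{$\delta$-accurate} if it resolves every $\delta$-separated pair.
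\end{definition}

A $\delta$-accurate tree is also $\delta'$-accurate for $\delta'>\delta$. An estimator is $\delta$-consistent with rate $\delta_n$, in the sense of \citet{wlr}, if it is $\delta_n$-accurate outside an event of polynomially small probability. Our upper bounds establish the following stronger property.

\begin{definition}
Let $0<b<\lambda_0$. A tree is \emph{$(b,\lambda_0)$-interleaved} with $p$ if
\begin{itemize}
\item[(i)] for each $\lambda\ge\lambda_0$ and each connected $A\subset\{p\ge\lambda\}$, all sample points in $A$ lie in one cluster of level $\lambda-b$;
\item[(ii)] each cluster of level $\lambda$ lies in a connected subset of $\{p\ge\lambda-b\}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:inter}
If $\delta>2b$, a $(b,\lambda_0)$-interleaved tree resolves every $\delta$-separated pair of level at least $\lambda_0$. In particular it is $\delta$-accurate for $\delta>\max(2b,\lambda_0)$.
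\end{lemma}

\subsection{Rate of consistency for the DBSCAN algorithm}

A density can change by order $r$ over a ball of radius $r$, which seems to limit Algorithm \ref{alg:dbscan} to first-order accuracy. However, the linear term is harmless. It cannot create a dip between the endpoints of a segment, and it is nonnegative on half of every ball. These two observations give the next theorem.

\begin{theorem}\label{thm:dbscan}
Let $p\in\Sigma(L,\alpha)$, $\beta=\min(\alpha,2)$ and $r>0$. There is a constant $B=B(\alpha,L,d)$ such that the following holds with probability at least $1-1/n$. Whenever the scores satisfy $\max_i|\widehat p(X_i)-p(X_i)|\le a$, the output of Algorithm \ref{alg:dbscan} is $(b,\lambda_0)$-interleaved with $p$, where
\[
b=a+Br^\beta,\qquad \lambda_0=b+2(6\sqrt d/r)^du_n .
\]
\end{theorem}

\begin{corollary}\label{cor:dbscan}
Suppose that $a\le C\psi_n$ with probability at least $1-1/n$, as for $\widehat p_{\widehat\jmath}$ or for the kernel estimator of \citet{wlr}. With $r=u_n^{1/(d+\beta)}$, the output of Algorithm \ref{alg:dbscan} is $C'\max(\psi_n,\varphi_n)$-accurate with probability at least $1-2/n$, where $C'$ depends on $C,\alpha,L,d$. If $\alpha\le2$, the same holds for $r=2h$ with $h\asymp u_n^{1/(2\alpha+d)}$.
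\end{corollary}

So for $\alpha\le2$ the algorithm of \citet{wlr} needs neither a change nor any of their conditions. On the other hand, the term $\varphi_n$ cannot be removed, even for one fixed smooth density.

\begin{theorem}\label{thm:barrier}
Let $d\ge2$ and $\alpha,L>0$. There are compactly supported $C^\infty$ densities $p_0,p_1\in\Sigma(L,\alpha)$ and a constant $c>0$ such that, with probability tending to one:
\begin{itemize}
\item[(a)] under $p_0$, no tree of single-linkage type is $c\varphi_n$-accurate;
\item[(b)] under $p_1$, there is a $cu_n^{2/d}$-separated pair of level at least $c$ that no tree of single-linkage type resolves.
\end{itemize}
\end{theorem}

We have $\varphi_n\le\psi_n$ exactly when $\alpha(d-2)\le2d$. Together with Theorem \ref{thm:lower} below, these results show that the best rate in the single-linkage class is $\max(\psi_n,\varphi_n)$.

\begin{remark}
Suppose that only pairs above a small fixed level $\lambda_*>0$ are to be resolved. Theorem \ref{thm:dbscan} with $r=C(u_n/\lambda_*)^{1/d}$ then gives the rate $\max(\psi_n,u_n^{2/d})$. By part (b), the term $u_n^{2/d}$ is again unavoidable. The condition for optimality becomes $\alpha(d-4)\le2d$.
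\end{remark}

\subsection{Consistency for every $\alpha$ in near-linear time}

To pass the barrier we link pieces of the estimated level sets instead of sample points. Let $q$ be a function that equals a polynomial $q_Q$ on each cube $Q$ of a finite list $\mathcal Q\subset\D_h$, and vanishes elsewhere.

\begin{algorithm}[ht]
\caption{Linking polynomial cells}\label{alg:cells}
\begin{algorithmic}
\State {\bf INPUT:} the sample, polynomials $(q_Q)_{Q\in\mathcal Q}$, bounds $U_Q\ge\sup_Q|q_Q|$, and a step $\tau>0$.
\State 1. For each $Q\in\mathcal Q$ and each integer $1\le k\le U_Q/\tau$, find the connected components of $\{x\in Q:q_Q(x)\ge k\tau\}$. Each is a \emph{node} of height $k$.
\State 2. Join two nodes if they intersect and their heights differ by at most one.
\State 3. If $X_i\in Q\in\mathcal Q$ and $k_i=\lfloor q_Q(X_i)/\tau\rfloor\ge1$, attach $X_i$ to the node of height $k_i$ in $Q$ that contains it.
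\State {\bf OUTPUT:} for $\lambda>0$, the sets of sample points attached to each component of the subgraph on nodes of height at least $\lambda/\tau$; for $\lambda=0$, the single cluster $\X$.
\end{algorithmic}
\end{algorithm}

We use the following result \citep[Chapters 13 and 16]{bpr}.

\medskip\noindent{\bf Fact.} {\it Let $S\subset\R^d$ be given by a Boolean combination of sign conditions on $m$ polynomials of degree at most $D$. One can decide whether $S$ is empty, and compute descriptions of the same kind for all its connected components. For fixed $d$, the number of arithmetic operations and comparisons is polynomial in $m$, $D$ and the length of the formula.}

\begin{proposition}\label{prop:cells}
If $\|q-p\|_\infty\le a$, the output of Algorithm \ref{alg:cells} is $(a+\tau,\lambda_0)$-interleaved with $p$ for every $\lambda_0>a+\tau$. If the degrees are at most $D$, it is computed in $C(D+1)^CS\log S$ operations, where $S=n+\sum_{Q\in\mathcal Q}(1+U_Q/\tau)$ and $C=C(d)$.
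\end{proposition}

The key choice is $\tau=1/(nh^d)$, the spacing of the levels in ordinary DBSCAN. This step is negligible next to the statistical error. Yet each cube is examined at a number of levels proportional to the number of sample points it contains, so the total work is nearly linear.

\begin{theorem}\label{thm:main}
Let $\widehat T_n$ be the output of Algorithm \ref{alg:cells} with $q=\widehat p_{\widehat\jmath}$ and $h=2^{-\widehat\jmath}$, where $\mathcal Q$ lists the cubes containing a sample point, $\tau=1/(nh^d)$ and $U_Q=\Lambda_{\ell_{\widehat\jmath}}\nu(Q)\tau$.
\begin{itemize}
\item[(a)] The tree $\widehat T_n$ is computed from the sample in $O(n\log^2n)$ operations, with a constant depending only on $d$.
\item[(b)] For all $\alpha,L>0$ there are $C,n_0$ such that the following holds for $n\ge n_0$ and every $p\in\Sigma(L,\alpha)$. With probability at least $1-1/n$, $\widehat T_n$ is $(C\psi_n,2C\psi_n)$-interleaved with $p$, and hence $3C\psi_n$-accurate.
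\end{itemize}
\end{theorem}

\subsection{Lower bounds}\label{sec:lower}

The logarithm in $\psi_n$ is necessary. In the statements below, the supremum is over all cluster tree estimators.

\begin{theorem}\label{thm:lower}
For all $d\ge1$ and $\alpha,L>0$ there is $c>0$ such that
\[
\sup_{\widehat T}\ \inf_{p\in\Sigma(L,\alpha)}\PP_p\big(\widehat T\text{ is $c\psi_n$-accurate}\big)\to0 .
\]
\end{theorem}

For the exact constant, let $\Sigma(L,\alpha,M)=\{p\in\Sigma(L,\alpha):\|p\|_\infty\le M\}$. Define
\[
\kappa=\sup\{f(0):[f]_\alpha\le1,\ \|f\|_{L^2(\R^d)}\le1\},\qquad
\delta_n^*=2\kappa\,L^{\frac d{2\alpha+d}}\left(\frac{2dM}{2\alpha+d}\cdot\frac{\log n}{n}\right)^{\frac\alpha{2\alpha+d}} .
\]
The optimal recovery constant $\kappa$ is finite by \eqref{eq:bounded}. We require $M\le M_0:=c_0L^{d/(\alpha+d)}$, where $c_0=c_0(\alpha,d)>0$ is fixed in Appendix \ref{app:lower}. This guarantees that the class contains a density with a plateau at height $M$.

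\begin{theorem}\label{thm:sharp}
Let $\alpha>2$, $d\ge2$, $0<M\le M_0$ and $0<\eta<1$.
\begin{itemize}
\item[(a)] There is an estimator, depending on $\alpha,L,M,\eta$ and computable in $O(n\log n)$ operations, that is $(1+\eta)\delta_n^*$-accurate with probability $1-O(n^{-c})$, uniformly over $\Sigma(L,\alpha,M)$, for some $c>0$.
\item[(b)] $\displaystyle\sup_{\widehat T}\ \inf_{p\in\Sigma(L,\alpha,M)}\PP_p\big(\widehat T\text{ is $(1-\eta)\delta_n^*$-accurate}\big)\to0$.
\end{itemize}
\end{theorem}

The proof of (a) estimates $p$ to within $(1+\eta)\delta_n^*/2$ in sup-norm. Conversely, the level sets of any estimator with sup-norm error at most $a$ give a tree that is $\delta$-accurate for all $\delta>2a$. By (b), $\delta_n^*/2$ is therefore the exact minimax sup-norm error. In this range, clustering is as hard as density estimation even at the level of constants.

\section{Discussion}\label{sec:discussion}

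Over H\"older classes, the minimax rate for $\delta$-consistency is $\psi_n$. It can be attained adaptively in near-linear time, and by DBSCAN precisely when $\alpha(d-2)\le2d$.

\subsection{Comparison with the merge distortion metric}
The merge height of two points is the supremum of the levels at which they share a cluster, or $0$ if there is no such level \citep{eldridge}. If a tree is $(b,\lambda_0)$-interleaved with $p$, then (i) and (ii) show that its merge heights on the sample are within $\lambda_0$ of those of $p$. Corollary \ref{cor:dbscan} and Theorem \ref{thm:main} therefore also give the same rates in merge distortion.

\subsection{What is not settled}
We have not determined the exact constant when $\alpha\le2$ or $d=1$. Our construction needs saddles that are narrow compared with the bandwidth, and many clusters attached to a common one. These two requirements use $\alpha>2$ and $d\ge2$, respectively.

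The constant in the running time of Theorem \ref{thm:main} grows quickly with $d$, and we make no claim about bit complexity or about practical speed in high dimension. Where Algorithm \ref{alg:dbscan} is optimal, it is much the simpler method.

\appendix

\section{Proofs from Section \ref{sec:dbscan}}

\begin{proof}[Proof of Lemma \ref{lem:type}]
Let $x,x'$ be mutual nearest neighbors. Suppose they lie in clusters $C,C'$ with at least two points each, of levels $\lambda\le\lambda'$. Both points belong to $V_\lambda$. In case (b) they are adjacent. In case (a), $x$ is adjacent at level $\lambda$ to some point, and hence to its nearest neighbor $x'$. In both cases $x'\in C\cap C'$.
\end{proof}

\section{Proofs from Section \ref{sec:holder}}

Throughout, $\zeta$ is a fixed compactly supported $C^\infty$ function with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]^d$.

\subsection{Proofs for the density estimator}

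For bounded $f$ write $Z(f)=\sum_i(f(X_i)-\E f(X_i))$. Bernstein's inequality gives
\begin{equation}\label{eq:bernstein}
\PP\Big(|Z(f)|>\sqrt{2nt\,\E f(X_1)^2}+t\|f\|_\infty\Big)\le2e^{-t}.
\end{equation}

\begin{lemma}\label{lem:conc}
Let $(W_z)$ be a countable family of sets with $\sum_zP(W_z)\le m$, and let $|f_z|\le1_{W_z}$. If $n$ exceeds an absolute constant, then with probability at least $1-3mn^{-3}$,
\[
|Z(f_z)|\le\sqrt{8nP(W_z)\log n}+4\log n\qquad\text{for all }z.
\]
\end{lemma}

\begin{proof}
At most $mn$ of the sets have $P(W_z)\ge1/n$. For these, use \eqref{eq:bernstein} with $t=4\log n$. For the others, let $k=\lfloor4\log n\rfloor$, so that $k!\ge n^4$ for large $n$. Then
\[
\PP(\nu(W_z)\ge k)\le(nP(W_z))^k/k!\le n^{-3}P(W_z).
\]
These probabilities sum to at most $mn^{-3}$. If $\nu(W_z)<k$, then $|Z(f_z)|\le k-1+nP(W_z)\le4\log n$.
\end{proof}

\begin{lemma}\label{lem:proj}
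Let $p\in\Sigma(L,\alpha)$ and $u_n\le h^d\le1$. With probability at least $1-3(\ell+1)^dn^{-3}$, both of the following hold. First,
\begin{equation}\label{eq:count}
|\nu(Q)-nP(Q)|\le nP(Q)/2+8\log n\qquad\text{for all }Q\in\D_h.
\end{equation}
Second, for every $M\ge1$ such that $\sup_{Q\in\D_h}P(Q)\le Mh^d$,
\begin{equation}\label{eq:proj}
\|\widehat p_{h,\ell}-p\|_\infty\le\Lambda_\ell\Big(7\sqrt{Mu_n/h^d}+C_0h^{\min(\alpha,\ell+1)}\Big),
\end{equation}
where $C_0$ depends only on $\alpha,L,d$.
\end{lemma}

\begin{proof}
For each $s$, apply Lemma \ref{lem:conc} to the functions $1_Q\phi_{Q,s}/\|\phi_s\|_\infty$, $Q\in\D_h$. The case $s=0$ and the inequality $\sqrt{8xy}\le x/2+4y$ give \eqref{eq:count}. Summing over $s$ gives
\[
\|\widehat p_{h,\ell}-\E\widehat p_{h,\ell}\|_\infty\le\Lambda_\ell\big(\sqrt{8Mu_n/h^d}+4u_n/h^d\big)\le7\Lambda_\ell\sqrt{Mu_n/h^d}.
\]
On $Q$, the mean $\E\widehat p_{h,\ell}$ is the $L^2(Q)$ projection of $p$. This projection fixes polynomials of degree at most $\ell$, and has norm at most $\Lambda_\ell$ on $L^\infty(Q)$. With $\beta=\min(\alpha,\ell+1)$ we have $[p]_\beta\le C$, so $p$ is within $Ch^\beta$ of such a polynomial on $Q$. The bias is therefore at most $(1+\Lambda_\ell)Ch^\beta$.
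\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:density}]
There are $O(\log n)$ scales, and $\ell_j=O(\log\log n)$. So for large $n$ the conclusions of Lemma \ref{lem:proj} hold at all scales with probability at least $1-1/n$. We work on this event.

By \eqref{eq:count} at scale $J$, we have $\widehat M\le32+3\|p\|_\infty$ and $P(Q)\le\widehat M2^{-Jd}$ for every $Q\in\D_{2^{-J}}$. By additivity, \eqref{eq:proj} holds with $M=\widehat M$ at every scale.

Let $j^*$ be the least integer $j$ with $C_02^{-j\alpha}\le\sqrt{u_n2^{jd}}$. Then $\sqrt{u_n2^{j^*d}}\asymp\psi_n$ and $j^*/J\to d/(2\alpha+d)$. Hence $j_0\le j^*\le J$ for large $n$. Also, for large $n$ and every $j$,
\[
C_02^{-j(\ell_j+1)}\le C_02^{-dJ}\le C_02^du_n\le\sqrt{u_n}.
\]
Thus \eqref{eq:proj} gives $\|\widehat p_j-p\|_\infty\le2\sigma_j$ for all $j\ge j^*$. It follows that $j^*$ satisfies \eqref{eq:lepski}, so $\widehat\jmath\le j^*$. Telescoping yields
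\[
\|\widehat p_{\widehat\jmath}-p\|_\infty\le2\sigma_{j^*}+2\sum_{i=\widehat\jmath}^{j^*-1}(\sigma_i+\sigma_{i+1})\le6\sum_{i=j_0}^{j^*}\sigma_i .
\]
For $i\le j^*$ we have $\ell_i+1\le Cj^*/i\le C(1+j^*-i)$. Hence
\[
\sigma_i\le C(1+j^*-i)^{2d}2^{-(j^*-i)d/2}\psi_n,
\]
and the sum is $O(\psi_n)$. Finally, $2^{\widehat\jmath d}/n\le2^{j^*d}/n=O(\psi_n^2)$.
\end{proof}

\subsection{Proofs for the DBSCAN algorithm}

\begin{proof}[Proof of Lemma \ref{lem:inter}]
Let $A,A'$ be $\delta$-separated, of level $\lambda\ge\lambda_0$, and suppose that both contain sample points. By (i), their sample points lie in clusters $C,C'$ of level $\lambda-b$. If $C=C'$, then by (ii) some connected subset of $\{p\ge\lambda-2b\}\subset\{p>\lambda-\delta\}$ meets both $A$ and $A'$. This is impossible, so $C$ and $C'$ are disjoint. The last assertion follows because every $\delta$-separated pair has level greater than $\delta$.
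\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dbscan}]
Put $g=\nabla p$ if $\alpha>1$, and $g=0$ otherwise. Since $[p]_\beta\le C$, there is $B$ such that
\begin{equation}\label{eq:second}
|p(y)-p(x)-\langle g(x),y-x\rangle|\le B\|y-x\|^\beta\qquad\text{for all }x,y.
\end{equation}

{\bf Step 1: property (ii).} Let $x,y$ be adjacent at level $\lambda$, and let $z$ lie on the segment between them. One of $\langle g(z),x-z\rangle$ and $\langle g(z),y-z\rangle$ is nonpositive. By \eqref{eq:second},
\[
p(z)\ge\min(p(x),p(y))-Br^\beta\ge\lambda-b.
\]
So a cluster, together with the segments along its edges, is a connected subset of $\{p\ge\lambda-b\}$.

{\bf Step 2: property (i).} Consider the grid of side $r/(6\sqrt d)$. At most $n$ of its cubes have probability at least $2u_n$, and each of these is empty with probability at most $n^{-2}$. So with probability at least $1-1/n$ they all contain a sample point. We work on this event.

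Let $p(x)\ge\lambda\ge\lambda_0$. On the set $\{y\in B(x,r/3):\langle g(x),y-x\rangle\ge0\}$, \eqref{eq:second} gives
\[
p\ge\lambda-Br^\beta\ge2(6\sqrt d/r)^du_n .
\]
This set contains a ball of radius $r/6$, and hence a cube of the grid, whose probability is at least $2u_n$. So there is a sample point $Y(x)\in B(x,r/3)$ with score at least $\lambda-b$.

Now let $A\subset\{p\ge\lambda\}$ be connected. Any two sample points in $A$ are joined by a finite chain in $A$ whose steps are shorter than $r/3$. Replace each interior point $x$ of the chain by $Y(x)$. The result is a walk in the graph of level $\lambda-b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dbscan}]
For $r=u_n^{1/(d+\beta)}$ we have $r^\beta=u_n/r^d=u_n^{\beta/(d+\beta)}$. This equals $\varphi_n$ if $\alpha\ge2$, and is at most $\psi_n$ if $\alpha\le2$. For $\alpha\le2$ and $r=2h$ we have $r^\beta\asymp\psi_n$ and $u_n/r^d\asymp\psi_n^2$. In each case apply Theorem \ref{thm:dbscan} and Lemma \ref{lem:inter}.
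\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
For $t\in\{0,1\}$ let $p_t(x)=\gamma_t(t+x_1^2)\zeta(x)$, where $\gamma_t$ is the normalizing constant. The dilation $p\mapsto R^{-d}p(\cdot/R)$ multiplies $[p]_\alpha$ by $R^{-d-\alpha}$. It multiplies all levels by $R^{-d}$ and preserves nearest neighbors. So we may ignore the value of $L$.

For small $w>0$ let $A^\pm=\{x\in[-1,1]^d:\pm x_1\ge w\}$. This pair has level $\gamma_t(t+w^2)$, while $p_t\le\gamma_tt$ on the hyperplane $\{x_1=0\}$. Hence it is $\gamma_tw^2/2$-separated.

Choose $N\ge cw^{-(d-1)}$ disjoint balls $B_j=B(z_j,10w)\subset[-1,1]^d$ with centers on the hyperplane. Put $B_j^\pm=B(z_j\pm2we_1,w)\subset A^\pm$. The probabilities $\mu_1=P(B_j^\pm)$ and $\mu_2=P(B_j)$ do not depend on $j$. Both are of order $w^{d+2}$ if $t=0$, and of order $w^d$ if $t=1$. Choose $w$ so that $\mu_2=u_n/8$. Then $w^2\asymp\varphi_n$ if $t=0$, and $w^2\asymp u_n^{2/d}$ if $t=1$. In both cases $N\ge cu_n^{-1/4}$, because $d\ge2$.

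Let $E_j$ be the event that $B_j$ contains exactly two sample points, one in $B_j^+$ and one in $B_j^-$. For large $n$ and $j\ne k$,
\begin{align*}
\PP(E_j)&=n(n-1)\mu_1^2(1-\mu_2)^{n-2}\ge n^{-1/8},\\
\PP(E_j\cap E_k)&=n(n-1)(n-2)(n-3)\mu_1^4(1-2\mu_2)^{n-4}\le(1-\mu_2)^{-4}\,\PP(E_j)^2 .
\end{align*}
Since $N\PP(E_1)\to\infty$ and $\mu_2\to0$, Chebyshev's inequality shows that some $E_j$ occurs with probability tending to one.

On $E_j$ the two points are within $6w$ of each other, and at least $7w$ from every other sample point. They are therefore mutual nearest neighbors. With probability tending to one, each of $A^\pm$ also contains at least two sample points. A tree that resolves $(A^+,A^-)$ then cannot be of single-linkage type.
\end{proof}

\subsection{Proofs for the near-linear algorithm}

\begin{proof}[Proof of Proposition \ref{prop:cells}]
For $k\ge1$ let $S_k=\bigcup_{Q\in\mathcal Q}\{x\in Q:q_Q(x)\ge k\tau\}$. By continuity, $|q_Q-p|\le a$ on each closed cube $Q\in\mathcal Q$, and $p\le a$ on all other cubes. Hence
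\[
\{p\ge k\tau+a\}\subset S_k\subset\{p\ge k\tau-a\}.
\]
The nodes of height $k$ are finitely many compact connected sets with union $S_k$. So the components of their intersection graph correspond to the components of $S_k$. A node of height $k'>k$ is contained in, and joined to, a node of height $k'-1$. Therefore the components of the subgraph on heights at least $k$ also correspond to those of $S_k$.

A cluster of level $\lambda>0$ thus lies in a component of $S_{\lceil\lambda/\tau\rceil}\subset\{p\ge\lambda-a\}$. This gives (ii), which is trivial at level $0$. For (i), let $A\subset\{p\ge\lambda\}$ be connected, with $\lambda>a+\tau$. Put $k=\lceil(\lambda-a-\tau)/\tau\rceil\ge1$. Then $k\tau+a\le\lambda$, so $A$ lies in one component of $S_k$, and every $X_i\in A$ has $k_i\ge k$. These points therefore lie in one cluster of level $\lambda-a-\tau$.

It remains to bound the running time. There are at most $S$ pairs $(Q,k)$. By the Fact, each costs $C(D+1)^C$ operations and yields at most that many nodes. In Step 2, each pair is compared with at most $3^{d+1}$ pairs. These are found by binary search in the sorted list of cubes, and each intersection is tested using the Fact. Step 3 takes one search and $C(D+1)^C$ further operations per sample point. Finally, inserting the nodes into a union-find structure in order of decreasing height produces the dendrogram.
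\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All degrees are $O(\log\log n)$, so any fixed power of them is $O(\log n)$. At each of the $O(\log n)$ scales, sorting the points into cubes and computing the polynomials takes $O(n\log n)$ operations. The function $\widehat p_{i+1}-\widehat p_i$ is nonzero on at most $2^dn$ cubes. On each of them, the inequality in \eqref{eq:lepski} is an emptiness test covered by the Fact. So $\widehat p_{\widehat\jmath}$ is computed in $O(n\log^2n)$ operations. In Proposition \ref{prop:cells} we have $S\le(2+\Lambda_{\ell_{\widehat\jmath}})n$, which proves (a).

Part (b) follows from Propositions \ref{prop:density} and \ref{prop:cells} and Lemma \ref{lem:inter}.
\end{proof}

\subsection{Proofs of the lower bounds}\label{app:lower}

\begin{lemma}\label{lem:signs}
Fix $c\in(0,1)$. For each $n$, let $f$ be a density, and let $Q_1,\dots,Q_N$ be disjoint sets with the same $f$-probability $\pi$. Let $g_j$ be supported in $Q_j$, with $\int g_j=0$ and $|g_j|\le\epsilon_nf$, where $\epsilon_n\to0$. Assume that
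\[
N\ge n^c,\qquad n\pi\ge n^c,\qquad n\int g_j^2/f\le(2-c)\log N\quad\text{for all }j.
\]
Let $\omega$ be uniform on $\{-1,1\}^N$, and draw the sample from $p_\omega=f+\sum_j\omega_jg_j$. Then there is $c'>0$ such that, for large $n$, every (possibly randomized) estimator satisfies $\PP(\widehat\omega=\omega)\le\exp(-n^{c'})$.
\end{lemma}

\begin{proof}
For $X_i\in Q_j$ put $Y_i=g_j(X_i)/f(X_i)$, and let $L_j^\pm=\prod_{X_i\in Q_j}(1\pm Y_i)$. The likelihood ratio of $p_\omega$ to $f$ is $\prod_jL_j^{\omega_j}$. Hence
\[
\PP(\widehat\omega=\omega)\le\E_f\prod_j\tfrac12\max(L_j^+,L_j^-).
\]
Under $f$, condition on the counts $\nu(Q_j)$, and write $\E'$ for the conditional expectation. The factors are then independent. The $Y_i$ in each cell are i.i.d.\ and centered, so $\E'L_j^\pm=1$. Thus the $j$th factor has mean $1-\frac12\E'\min(L_j^+,L_j^-)$.

Let $v_j=\E'\sum_{X_i\in Q_j}Y_i^2=\nu(Q_j)\pi^{-1}\int g_j^2/f$. Since $\log(1+y)\ge y-y^2/2-|y|^3$ for $|y|\le1/2$, Jensen's inequality gives
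\[
\E'\min(L_j^+,L_j^-)\ge\E'\exp\Big(-\Big|\sum Y_i\Big|-(\tfrac12+\epsilon_n)\sum Y_i^2\Big)\ge\exp\big(-\sqrt{v_j}-(\tfrac12+\epsilon_n)v_j\big).
\]
By Chernoff's bound and $N\le1/\pi\le n$, all counts are at most $(1+c/4)n\pi$ outside an event of probability $n\exp(-c''n^c)$. In that case $v_j\le(2-c/2)\log N$, so the last display is at least $2N^{-1+c/5}$ for large $n$. The product of the conditional means is then at most $\exp(-N^{c/5})$. On the exceptional event it is at most one.
\end{proof}

Both constructions perturb a plateau. For $M>0$, let $p^M$ be the dilate of $\zeta/\int\zeta$ whose maximum is $M$. It equals $M$ on a cube $\Omega$. Let $\Omega'$ be the concentric cube with half the side. Since $[p^M]_\alpha$ is a constant multiple of $M^{1+\alpha/d}$, we can fix $c_0$ so that $[p^M]_\alpha\le L/2$ for all $M\le M_0$. We use two elementary observations.

\begin{itemize}
\item[{\bf H1.}] A sum of terms $\pm h^\alpha G((\cdot-z_j)/h)$ with disjoint compact supports has seminorm at most $2[G]_\alpha$. Indeed, at most two terms contribute at any pair of points. If the supports are $\rho h$ apart and $\rho$ is large enough in terms of $G$, the seminorm is at most $[G]_\alpha$. For when two terms contribute, the increment of $D^s$ is at most $2h^\theta\|D^sG\|_\infty\le[G]_\alpha(\rho h)^\theta$.
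\item[{\bf H2.}] Let $F$ be supported in $\Omega'$, with $[F]_\alpha\le L$. If $\max_{|s|=\ell_0}\|D^sF\|_\infty$ is small enough, then $[p^M+F]_\alpha\le L$. Indeed, for two points in $\Omega$ only $F$ contributes, and for two points outside $\Omega'$ only $p^M$ contributes. Any other two points are at distance bounded below, so $F$ contributes at most $L/2$.
\end{itemize}

Finally, fix a $C^\infty$ function $\chi$ on $\R$ with $\chi(1)=1$ and $0\le\chi(1+t)\le(1-4t^2)_+$ for all $t$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $M=M_0$, $h=u_n^{1/(2\alpha+d)}$ and
\[
G(x)=c_1\big(\chi(\|x-3e_1\|)-\chi(\|x+3e_1\|)\big).
\]
Here $c_1>0$ is small enough that $[G]_\alpha\le L/2$ and $\|G\|_2^2\le Md/(2\alpha+d)$. Choose $N\asymp h^{-d}$ disjoint cubes $Q_j\subset\Omega'$ of side $10h$, with centers $z_j$. Let $f=p^M$ and $g_j=h^\alpha G((\cdot-z_j)/h)$.

By {\bf H1} and {\bf H2}, every $p_\omega$ belongs to $\Sigma(L,\alpha)$ for large $n$. Moreover,
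\[
n\int g_j^2/f=\|G\|_2^2\,M^{-1}\log n\le(1+o(1))\log N,
\]
so Lemma \ref{lem:signs} applies.

Let $D_j^i=B(z_j+3ihe_1,h/2)$ for $i\in\{-1,0,1\}$. With probability tending to one, uniformly in $\omega$, each of these balls contains a sample point $y_j^i$.

Suppose that $\omega_j=1$. Then $p_\omega\ge M$ on the convex hull $A$ of $D_j^0\cup D_j^1$, and $p_\omega=M$ on $D_j^{-1}$. On the sphere of radius $h$ concentric with $D_j^{-1}$, we have $p_\omega=M-c_1\psi_n$. So $A$ and $D_j^{-1}$ are $c_1\psi_n$-separated. A $c_1\psi_n$-accurate tree therefore has a cluster that contains $y_j^0$ and $y_j^1$ but not $y_j^{-1}$.

If $\omega_j=-1$, by symmetry it has a cluster that contains $y_j^0$ and $y_j^{-1}$ but not $y_j^1$. The clusters containing $y_j^0$ are nested, so these two conclusions exclude each other. An accurate tree thus determines $\omega$. By Lemma \ref{lem:signs}, the probability of accuracy, averaged over $\omega$, tends to zero uniformly over estimators.
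\end{proof}

For the rest of the paper put
\[
h=\left(\frac{2dMu_n}{(2\alpha+d)L^2}\right)^{1/(2\alpha+d)},\qquad\text{so that}\qquad\delta_n^*=2\kappa Lh^\alpha .
\]

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
We attach many islands to one large cluster. Each island is joined to it through a narrow saddle, whose height encodes one sign.

{\bf Step 1: a nearly extremal bump.} There are $\epsilon>0$ and a compactly supported $G$ with
\[
\int G=0,\qquad[G]_\alpha\le1-\epsilon,\qquad\|G\|_2\le1-\epsilon,\qquad G(0)\ge(1-\eta/2)\kappa .
\]
To see this, take a function $G_0$ that is nearly extremal in the definition of $\kappa$. By \eqref{eq:bounded}, its derivatives up to order $\ell_0$ are bounded. The Leibniz rule then gives $[G_0\zeta(\cdot/R)]_\alpha\le1+O(R^{-\theta})$. Fix a large $R$, and cancel the integral by subtracting a multiple of $p^{M''}$. As $M''\to0$, the sup-norm, $L^2$ norm and seminorm of this correction all vanish. Finally, multiply by a constant slightly below one. Since $\alpha>2$, the function $G$ is Lipschitz, say with constant $C_G$.

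{\bf Step 2: the densities.} Let
\[
\Phi(x)=-(1+\|x\|^2)\chi(\|x+e_1\|)+\Phi_+(x),
\]
where $\Phi_+\ge0$ is smooth, supported in $B(3e_1,1)$, and chosen so that $\int\Phi=0$. Then $\Phi\ge0$ outside the shell $\{1/2<\|x+e_1\|<3/2\}$. Moreover,
\begin{equation}\label{eq:saddle}
\Phi(x)=-1-\|x\|^2\ \text{ if }\|x+e_1\|=1,\qquad\Phi(te_1)\ge-1+3t^2\ \text{ if }|t|\le1/2 .
\end{equation}
Fix $c_1>0$ with $2c_1[\Phi]_\alpha\le\epsilon$. Then fix $\rho$ large enough that the second part of {\bf H1} holds for $G$, that $G$ is supported in $B(0,\rho/3)$, that $c_1\rho^\alpha\ge G(0)$, and that
\[
\xi:=\frac{C_G^2}{4c_1\rho^{\alpha-2}}\le\frac{\eta\kappa}2 .
\]
The last requirement can be met because $\alpha>2$.

Let $M'=(1-\epsilon)M$, and let $\Omega,\Omega'$ be the cubes associated with $p^{M'}$. Choose $N\asymp h^{-d}$ disjoint cubes $Q_j\subset\Omega'$ of side $10\rho h$, with centers $z_j$. Put
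\[
f=p^{M'}+c_1L(\rho h)^\alpha\sum_j\Phi\Big(\frac{\cdot-z_j}{\rho h}\Big),\qquad g_j=Lh^\alpha G\Big(\frac{\cdot-z_j}h\Big).
\]
By {\bf H1} and {\bf H2}, every $p_\omega$ belongs to $\Sigma(L,\alpha,M)$ for large $n$. Since $\log N\sim d\log n/(2\alpha+d)$,
\[
n\int g_j^2/f\le(1+o(1))\frac{nL^2h^{2\alpha+d}(1-\epsilon)^2}{M'}=(1-\epsilon+o(1))\,2\log N .
\]
So Lemma \ref{lem:signs} applies.

{\bf Step 3: separation.} For $z_j+hv\in Q_j$,
\[
\frac{p_\omega(z_j+hv)-M'}{Lh^\alpha}=c_1\rho^\alpha\Phi(v/\rho)+\omega_jG(v).
\]
Put $\lambda_\pm=M'+Lh^\alpha\big(-c_1\rho^\alpha\pm(G(0)-\xi)\big)$. Then $\lambda_+\le M'$ and $\lambda_+-\lambda_-\ge(1-\eta)\delta_n^*$. Let $o_j=z_j-\rho he_1$. We combine \eqref{eq:saddle} with the bounds $G(v)\ge G(0)-C_G\|v\|$ and $C_G\|v\|-c_1\rho^{\alpha-2}\|v\|^2\le\xi$. This gives:
\begin{itemize}
\item if $\omega_j=1$, then $p_\omega\ge\lambda_+$ on the segment $I_j=\{z_j+te_1:|t|\le\rho h/2\}$;
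\item if $\omega_j=-1$, then $p_\omega\le\lambda_-$ on the sphere with center $o_j$ and radius $\rho h$.
\end{itemize}
Let $D_j=B(o_j,\rho h/2)$. Let $\Omega_0$ be $\Omega$ with the open balls of center $o_j$ and radius $3\rho h/2$ removed. This set is connected because $d\ge2$. We have $p_\omega\ge M'$ on $\Omega_0$ and on every $D_j$, and the segment $I_j$ joins $D_j$ to $\Omega_0$. Hence
\[
A=\Omega_0\cup\bigcup_{j:\,\omega_j=1}(I_j\cup D_j)
\]
is connected, and it is $(1-\eta)\delta_n^*$-separated from every $D_k$ with $\omega_k=-1$.

{\bf Step 4: decoding.} With probability tending to one, uniformly in $\omega$, there are sample points $y_0\in\Omega_0$ and $y_j\in D_j$ for all $j$. Consider the sets $\{j:y_j\in C\}$, where $C$ ranges over the clusters containing $y_0$, together with the full set $\{1,\dots,N\}$. These sets are nested, so there are at most $N+1$ of them.

If the tree is $(1-\eta)\delta_n^*$-accurate, then $\{j:\omega_j=1\}$ is on this list. This is clear if all signs equal $1$. Otherwise, take $C$ to be the smallest cluster containing $A\cap\X$, which contains no $y_k$ with $\omega_k=-1$. Choosing from the list uniformly at random gives an estimator of $\omega$. By Lemma \ref{lem:signs}, the average probability of accuracy is at most $o(1)+(N+1)\exp(-n^{c'})$, which tends to zero.
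\end{proof}

\subsection{Proof of the sharp upper bound}

The next lemma is a form of the duality in optimal recovery \citep{donoho}.

\begin{lemma}\label{lem:kernel}
For every $\epsilon>0$ there are a compactly supported piecewise polynomial $K$ and a number $\kappa_1\ge0$ such that
\[
\kappa_1+\|K\|_2\le\kappa+\epsilon\qquad\text{and}\qquad\Big|f(0)-\int Kf\Big|\le\kappa_1[f]_\alpha\quad\text{whenever }[f]_\alpha<\infty .
\]
\end{lemma}

\begin{proof}
For an integer $R\ge1$, define $\kappa_R$ in the same way as $\kappa$, but with the norm of $L^2([-R,R]^d)$. By \eqref{eq:bounded} and the Arzel\`a--Ascoli theorem, nearly extremal functions for $\kappa_R$ converge along a subsequence as $R\to\infty$. The convergence is locally uniform and includes derivatives up to order $\ell_0$. The limit is admissible for $\kappa$, so $\kappa_R\downarrow\kappa$. Fix $R$ with $\kappa_R\le\kappa+\epsilon/2$.

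Consider pairs $(f,g)$ with $[f]_\alpha<\infty$ and $g\in L^2([-R,R]^d)$. On the subspace where $g$ is the restriction of $f$, the functional $f(0)$ is dominated by the seminorm $\kappa_R\max([f]_\alpha,\|g\|_2)$. By the Hahn--Banach theorem it has an extension $\mathcal R(f)+\int K_0g$ with the same bound. Thus $|f(0)-\int K_0f|\le\|\mathcal R\|[f]_\alpha$ and $\|\mathcal R\|+\|K_0\|_2\le\kappa_R$.

Let $\Pi$ be the orthogonal projection onto piecewise polynomials of degree $\ell_0$ on $\D_{1/k}$, and put $K=\Pi K_0$. Then $\|K\|_2\le\|K_0\|_2$ and $\int Kf=\int K_0\Pi f$. Also $\|\Pi f-f\|_\infty\le Ck^{-\alpha}[f]_\alpha$. For large $k$ we may take $\kappa_1=\|\mathcal R\|+\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Fix a small $\epsilon$ with $1/\epsilon\in\mathbb N$, and take $K$ from Lemma \ref{lem:kernel}. The kernel is fixed once and for all, independently of $n$ and of the data. For $Q\in\D_{\epsilon h}$ with center $z_Q$, put
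\[
\check p_Q=\frac1{nh^d}\sum_iK\Big(\frac{X_i-z_Q}h\Big),\qquad W_Q=z_Q+h\operatorname{supp}K .
\]
Each point lies in at most $m=m(\epsilon,K)$ of the windows $W_Q$. By Lemma \ref{lem:kernel}, $|\E\check p_Q-p(z_Q)|\le\kappa_1Lh^\alpha$.

{\bf Step 1: values at the centers.} Fix a small $\epsilon'>0$. There are $O(h^{-d})$ windows with $P(W_Q)>\epsilon'h^d$. For these, apply \eqref{eq:bernstein} with $t=(1+\epsilon)^2d\log n/(2\alpha+d)$ and with second moment at most $Mh^d\|K\|_2^2$. By the definition of $h$, outside an event of probability $O(h^{-d}e^{-t})=O(n^{-c})$ they all satisfy
\[
|\check p_Q-\E\check p_Q|\le(1+\epsilon)\|K\|_2Lh^\alpha+O(h^{2\alpha}).
\]
For the remaining windows, Lemma \ref{lem:conc} gives, outside an event of probability $O(n^{-3})$,
\[
|\check p_Q-\E\check p_Q|\le\|K\|_\infty\big(\sqrt{8\epsilon'u_n/h^d}+4u_n/h^d\big).
\]
This is at most $\epsilon Lh^\alpha$ if $\epsilon'$ is small and $n$ is large. Hence $|\check p_Q-p(z_Q)|\le(\kappa+C\epsilon)Lh^\alpha$ for all $Q$. Here and in Step 2, $C$ does not depend on $\epsilon$.

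{\bf Step 2: values between the centers.} Let $\widetilde p=\widehat p_{h,\ell_0}$. By Lemma \ref{lem:proj}, $\|\widetilde p-p\|_\infty\le Ch^\alpha$ outside an event of probability $O(n^{-3})$. On a cube $Q'\in\D_h$, let $T$ be the Taylor polynomial of $p$ at the center. The polynomial $\widetilde p-T$ is bounded by $Ch^\alpha$ on $Q'$. By the equivalence of norms, its gradient is bounded there by $Ch^{\alpha-1}$. The same bound holds for the gradient of $p-T$. So $\widetilde p-p$ varies by at most $C\epsilon h^\alpha$ on each $Q\in\D_{\epsilon h}$. Define
\[
q_Q=\widetilde p-\widetilde p(z_Q)+\check p_Q\qquad\text{on }Q.
\]
Then $\|q-p\|_\infty\le(\kappa+C\epsilon)Lh^\alpha$.

{\bf Step 3: the tree.} Run Algorithm \ref{alg:cells} with $\tau=1/(nh^d)=o(h^\alpha)$ and
\[
U_Q=\big(2\Lambda_{\ell_0}\nu(Q')+\|K\|_\infty\nu(W_Q)\big)\tau,
\]
where $Q'\in\D_h$ is the cube containing $Q$. Let $\mathcal Q$ list the cubes with $U_Q>0$; on all others $q_Q=0$. Each sample point contributes to a bounded number of cubes. So $q$ is computed in $O(n\log n)$ operations, and $S=O(n)$. By Proposition \ref{prop:cells} and Lemma \ref{lem:inter}, the tree is computed in $O(n\log n)$ operations and is $\delta$-accurate for every $\delta>2(\kappa+C\epsilon)Lh^\alpha+2\tau$. For small $\epsilon$ and large $n$, this includes $\delta=(1+\eta)\delta_n^*$.
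\end{proof}

\end{document}
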